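# Canonical basic sets for the Hecke algebras of all complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every cyclotomic Hecke algebra of every complex reflection group has a canonical basic set at every specialisation in characteristic zero. Chlouveraki and Jacon proved this for $G(l,p,n)$, excluding $n=2$ with $p$ even. The proof is uniform. We identify Lusztig's $a$-function with a growth rate of translation functors for rational Cherednik algebras, and show that this growth rate is strictly monotone on category $\mathcal O$.

## 1. Introduction

Let $W\subset GL(V)$ be a finite complex reflection group with $V^W=0$. For a reflecting hyperplane $H$, let $e_H$ be the order of its pointwise stabiliser $W_H$, and put $\zeta_H=e^{2\pi i/e_H}$. Fix integers $m=(m_{H,j})_{0\le j<e_H}$ depending only on $j$ and the orbit of $H$. The *cyclotomic Hecke algebra* $\mathcal H$ is the quotient of the braid group algebra over $\mathbb C[q^{\pm1}]$ by the relations
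$$\prod_j\,(T_H-\zeta_H^jq^{m_{H,j}})=0.$$
It is free of rank $|W|$ and carries the canonical symmetrising form $t$ of Broué, Malle and Michel [BMM]. The last cases of the existence of $t$ were proved in [CCPP], which also gives references for freeness.

After replacing $q$ by a root of itself, that is, $m$ by a multiple, we may assume that $\mathbb C(q)\mathcal H$ is split semisimple [Ma]. Let $V^\chi$, for $\chi\in\operatorname{Irr}W$, be its simple modules. The Schur elements $s_\chi\in\mathbb C[q^{\pm1}]$ and the $a$-function are defined by
$$t=\sum_\chi s_\chi^{-1}\operatorname{tr}_{V^\chi},\qquad a_\chi=-\operatorname{val}_q s_\chi .$$

For $\eta\in\mathbb C^\times$, let $\mathcal H_\eta$ be the specialisation at $q=\eta$. A *canonical basic set* is the image of an injection $\operatorname{Irr}\mathcal H_\eta\to\operatorname{Irr}W$, $D\mapsto\chi_D$, such that the decomposition numbers satisfy
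$$[V^{\chi_D}:D]=1,\qquad [V^\chi:D]\neq0\ \Longrightarrow\ \chi=\chi_D\ \text{ or }\ a_\chi>a_{\chi_D}.$$

### Previous results

The notion is due to Geck and Rouquier. Existence was known in the following cases.

* Finite Coxeter groups, by work of Geck, Rouquier, Jacon and others; see [GJ, CJ1, CGG].
* The groups $G(l,p,n)$, excluding $n=2$ with $p$ even, for all $m$, by Chlouveraki and Jacon [CJ2]. For $G(l,1,n)$, Bowman [Bo] also treats positive characteristic.
* Exceptional groups of rank two, for the particular $m$ that arise from $d$-Harish-Chandra series, by computations of Chlouveraki and Miyachi [CM].

For general $W$, Chlouveraki, Gordon and Griffeth [CGG] constructed a basic set with respect to a different function, the $c$-function. They proved that it is canonical for Coxeter groups and for $G(l,1,n)$.

### New results

**Theorem A.** *For every $W$, every $m$ and every $\eta\in\mathbb C^\times$, the algebra $\mathcal H_\eta$ has a canonical basic set.*

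This adds all 28 non-real exceptional groups and the groups $G(l,p,2)$ with $p$ even, with arbitrary $m$. The proof uses the classification of reflection groups only through the facts quoted above, which are needed to define $a$. We make no claim in positive characteristic.

Theorem A follows from a stronger statement. Let $\Delta_w(\chi)$ and $L_w(\chi)$ be the standard and simple modules of the rational Cherednik algebra with parameter $wm$, normalised as in §2.

**Theorem B.** *There is $\rho>0$ such that, whenever $\operatorname{Re}w\ge\rho$,*
$$[\Delta_w(\chi):L_w(\psi)]\ne0\ \text{ and }\ \psi\neq\chi\quad\Longrightarrow\quad a_\chi>a_\psi .$$
*For such $w$, the canonical basic set at $\eta=e^{-2\pi iw}$ consists of the $\psi$ for which $L_w(\psi)$ has full support.*

In §3 we set up bimodules $B_n$ that translate $w$ to $w+n$. In §4 we use them to attach a *slope* to each module, and prove that it is strictly monotone. In §§5–7 we show that the slope of $\Delta_w(\chi)$ is $a_\chi$ plus a constant.

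The bimodules come from work of Gordon and Stafford [GS], Braden, Proudfoot and Webster [BPW], and Losev [Lo2]. The approach is suggested by Gordon's interpretation of the $a$-function of $G(l,1,n)$ on quiver varieties [Go].

## 2. Cherednik algebras

Put $R=\mathbb C[z]$, $K=\mathbb C(z)$ and $P=\mathbb C[V]^W$. Let $\alpha_H$ be a linear form with kernel $H$, let $\delta=\prod_H\alpha_H^{e_H}\in P$, and let $U=V^{\rm reg}/W$. For $R$-modules, the subscripts $K$, $(w)$ and $w$ denote extension to $K$, localisation at $z=w$, and specialisation at $z=w$.

Let $\epsilon_{H,j}$ be the primitive idempotents of $\mathbb CW_H$, numbered so that $\epsilon_{H,j}$ corresponds to the eigenvalue $\zeta_H^j$ of the monodromy $T_H$ at parameter zero. Put $m_H=e_H\sum_jm_{H,j}\epsilon_{H,j}$. The Cherednik algebra $\mathbf H\subset (D(V^{\rm reg})\rtimes W)[z]$ is generated over $R$ by $V^*$, $W$ and the Dunkl operators
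$$\partial_y-z\sum_H\frac{\alpha_H(y)}{\alpha_H}\,m_H\qquad(y\in V).$$
Let $e$ be the averaging idempotent of $W$ and $A=e\mathbf He$. Then $A[\delta^{-1}]=D(U)[z]$.

The Euler vector field $\mathrm{eu}$ lies in $\mathbf H$, and $\operatorname{ad}\mathrm{eu}$ defines the *weight* grading $\operatorname{wt}$. We also use two filtrations:

| | $V^*$ | Dunkl operators | $z$ |
|---|---|---|---|
| weight | $1$ | $-1$ | $0$ |
| Bernstein filtration $G$ | $1$ | $1$ | $2$ |
| order filtration $F$ | $0$ | $1$ | $1$ |

Both filtrations give the same commutative Poisson algebra $Z=\operatorname{gr}A$, and $\operatorname{Spec}Z/(z)$ is $Y=(V\oplus V^*)/W$. The Calogero–Moser space $\operatorname{Spec}Z/(z-1)$ is normal, and its smooth locus is symplectic [EG, BG].

Let $\Delta(\chi)=R[V]\otimes\chi$ be the standard module. We call its polynomial degree the *level*. If $c_\chi$ is the scalar by which $\sum_Hm_H$ acts on $\chi$, then $\mathrm{eu}$ acts in level $j$ by $zc_\chi+j$. We use the following standard facts.

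**(C1)** [GGOR] Category $\mathcal O$ at $z=w$ is a highest weight category, and so is its deformation over $\mathbb C[[z-w]]$. If $L_w(\psi)$ occurs in $\Delta_w(\chi)$ and $\psi\ne\chi$, then $w(c_\psi-c_\chi)\in\mathbb Z_{>0}$.

Over $K$, category $\mathcal O$ is semisimple and the $\Delta(\chi)_K$ are absolutely simple. The algebras $\mathbf H_K$ and $A_K$ are simple; see [BC, §6], which applies because $\overline K\cong\mathbb C$.

**(C2)** [GGOR, §5], [Lo1, §2.4] Put $q=e^{-2\pi iz}$. At $z=w$, and over $\mathbb C[[z-w]]$, taking the monodromy of $N[\delta^{-1}]$ defines an exact functor $\mathrm{KZ}$ from $\mathcal O$ to modules over the corresponding Hecke algebra. It is represented by a projective object $\mathcal P$, and $\operatorname{End}(\mathcal P)^{\rm op}$ is that Hecke algebra.

The functor kills exactly those $L_w(\psi)$ that are $\delta$-torsion. It takes the others bijectively to the simple Hecke modules. Over $\mathbb C[[z-w]]$, the module $\mathrm{KZ}(\Delta(\chi))$ is a lattice in $V^\chi$. The labelling is independent of $w$, because monodromy is analytic in $z$.

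**(C3)** The full twist acts on $V^\chi$ by $q^{c_\chi}$, so $c_\chi\in\mathbb Z$. By [BMM, Prop. 2.8] (see also [CGG, §3]),
$$\operatorname{val}s_\chi+\deg s_\chi-c_\chi\quad\text{is independent of }\chi .$$

**(C4)** An invariant Hermitian form on $V$ gives an antilinear anti-involution $*$ of $\mathbf H$. It exchanges $V^*$ with the Dunkl operators, inverts the elements of $W$, and fixes $z$ and $\mathrm{eu}$. The module $\Delta(\chi)_K$ has a nondegenerate contravariant Hermitian form, $K$-linear in the first variable, for which distinct levels are orthogonal.

We write $e\mathcal O$ for the category of $A$-modules $eN$ with $N\in\mathcal O$. Replacing $(m,z)$ by $(km,z/k)$, for a positive integer $k$, does not change $\mathbf H$ and multiplies $a$ by $k$. We may therefore do this freely.

## 3. Translation algebras

Let $\varepsilon=\pm1$. A *translation algebra of sign $\varepsilon$* is a graded algebra $\bigoplus_{n\in\varepsilon\mathbb N}B_n$ with $B_0=A$, together with an algebra filtration $G$ that extends the one on $A$ and is bounded below on each $B_n$. Write $S=\bigoplus J_n$ for the associated graded algebra. We require four properties.

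* **(T1)** $zb=b(z+n)$ for $b\in B_n$, and $[G_iA,G_jB_n]\subset G_{i+j-2}B_n$.
* **(T2)** $S$ is a commutative domain, generated over $Z$ by finitely many elements of $J_\varepsilon$.
* **(T3)** The $Z$-module $J_\varepsilon$ is locally free of rank one outside $\operatorname{Sing}Y\subset\operatorname{Spec}Z$.

By (T1) and (T2), $\operatorname{ad}\mathrm{eu}$ is locally finite. Its generalised eigenspaces extend the weight grading.

* **(T4)** For each $c\in\mathbb C$, divide $S$ by the ideal generated by $z$ and all homogeneous $f\in J_n$, for all $n$, with $\operatorname{wt}f\neq cn$. The dimension of the $n$-th piece of the quotient is bounded independently of $n$.

**Proposition 3.1.** *After replacing $m$ by a multiple, a translation algebra of sign $+1$ exists.*

*Proof.* We use the following results of Namikawa and Losev; see [Lo2, §§2.2, 2.3, 3.2].

Let $X\to Y$ be a $\mathbb Q$-factorial terminalisation and $\mathfrak h=H^2(X^{\rm reg},\mathbb C)$. The universal Poisson deformation of $X$ over $\mathfrak h$ has a filtered quantisation. Its global sections form the spherical Cherednik algebra with universal parameters, under an affine identification of the parameter spaces. The linear part of this identification sends the integral vector $m$ to a rational class $\theta$; it is written out in [BST].

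The Namikawa Weyl group acts on these global sections by filtered automorphisms. The nef cones of the various terminalisations cover a fundamental domain for its action on $\mathfrak h_{\mathbb R}$. Finally, a line bundle $L$ on $X$ quantises to a Harish-Chandra sheaf of bimodules that shifts the parameter by $c_1(L)$.

Twisting by the Weyl group, choosing $X$ and scaling $m$, we may thus assume that $\theta=c_1(L)$ with $L$ nef over $Y$. Since $K_X=0$, Kawamata–Viehweg vanishing gives $H^i(X,L^n)=0$ for $i>0$ and $n\geq0$. By the basepoint-free theorem [KM], we may also assume that $L$ is globally generated and that its section ring is generated in degree one.

Restrict everything to the parameter line with coordinate $z$. We obtain a deformation $\pi:\mathcal X\to\operatorname{Spec}Z$ of $X\to Y$, with $\pi$ projective and $\pi_*\mathcal O=\mathcal O$. We also obtain a sheaf of bimodules $\mathcal E$ that shifts $z$ by $1$. Its associated graded is a line bundle $\mathcal L$ extending $L$. Put $B_n=\Gamma(\mathcal E^{\otimes n})$.

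Property (T1) is the Harish-Chandra property. The vanishing above and graded Nakayama give
$$J_n=H^0(\mathcal X,\mathcal L^n),\qquad J_n/zJ_n=H^0(X,L^n).$$
Another application of graded Nakayama gives (T2).

*Proof of (T3).* The map $\pi$ is an isomorphism near the smooth points of $Y$. It remains to treat the locus $z\ne0$. Let $f_1,\dots,f_r$ be homogeneous generators of $J_1$.

Commutators make $\mathcal L$ a Poisson module. So $\xi_i=\{\cdot,f_i\}/f_i$ is a vector field on $\{f_i\ne0\}$, with $\xi_i(z)=1$. Let $\xi$ be the vector field of the Bernstein grading, so that $\xi(z)=2z$. The fields $\xi_i-\xi/2z$ are tangent to every fibre $\mathcal X_w$ with $w\neq0$. Their differences are the Hamiltonian fields of $\log(f_i/f_j)$, up to a fixed sign.

Contracting with the symplectic form gives one-forms on the smooth locus of $\mathcal X_w$ that define an algebraic connection on $\mathcal L$. The variety $\mathcal X_w$ is terminal, so these forms extend to a resolution [GKKP, Thm. 1.4]. Hence $\mathcal L$ has degree zero on every complete curve in $\mathcal X_w$.

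The map $(f_1:\dots:f_r)$ is therefore constant on each fibre of $\pi$ over $\{z\ne0\}$, these fibres being connected and projective. So some $f_i$ trivialises $\mathcal L$ near that fibre, and $\pi_*\mathcal L$ is invertible there.

*Proof of (T4).* The Hamiltonian torus has finitely many fixed points on $X$ [BST, §2]. The map $X\to\operatorname{Proj}(S/zS)$ is proper, surjective and equivariant. By Borel's fixed point theorem, its target also has finitely many fixed points. The quotient in (T4) has finite-dimensional pieces, and its Proj is supported on these points. Its Hilbert function is therefore bounded. ∎

Let $\bigoplus_{n\geq0}B_{-n}$ be the complex conjugate of the opposite algebra, with degree zero part identified with $A$ by $*$. It is a translation algebra of sign $-1$. We write $b\mapsto b^*$ for the tautological bijections between $B_n$ and $B_{-n}$.

Form the skew Laurent ring $D(U)[z][\tau^{\pm1}]$, where $\tau$ commutes with $D(U)$ and $z\tau=\tau(z+1)$. Give $z$ and vector fields order $1$, and give functions and $\tau$ order $0$.

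**Proposition 3.2.** *After replacing $m$ by a multiple, both translation algebras embed in this ring, with $B_n[\delta^{-1}]=D(U)[z]\tau^n$. The associated graded of $B_n$ for the order filtration $F$ is $J_n$. There is a constant $\kappa$ such that*
$$\operatorname{ord}b^*=\operatorname{ord}b+\operatorname{wt}b+\kappa n\tag{3.1}$$
*for every nonzero $b\in B_n$ that is homogeneous for the weight.*

*Proof.* Fix a sign $\varepsilon$. If $b\in B_n$ is homogeneous and has Bernstein degree $i$, put
$$\operatorname{ord}b=(i-\operatorname{wt}b)/2-\kappa_\varepsilon n.$$
Since $J_\varepsilon$ is torsion-free of rank one, we can choose the constant $\kappa_\varepsilon$ so that all these numbers are integers. This defines a filtration $F$, bounded below on each $B_n$, with associated graded $S$. In particular $\operatorname{ad}f$ is locally nilpotent for every $f\in P$, so we can invert $\delta$.

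By (T3), $J_\varepsilon[\delta^{-1}]$ is an invertible graded $\mathbb C[T^*U][z]$-module. It has a homogeneous free generator, because $\operatorname{Pic}U=0$. Adjust $\kappa_\varepsilon$ so that this generator has order $0$, and lift it to $u\in B_\varepsilon[\delta^{-1}]$. Then $B_{\varepsilon n}[\delta^{-1}]=D(U)[z]u^n$.

Commutators lower the order. Hence $u$ commutes with $\mathbb C[U]$, and there is a one-form $\omega$ on $U$, independent of $z$, such that $[\xi,u]=\omega(\xi)u$ for all vector fields $\xi$.

The functor $B_\varepsilon\otimes_A-$ preserves $e\mathcal O_K$, since it preserves finite generation and boundedness below of the grading. After inverting $\delta$, it is twisting by an automorphism. The category $e\mathcal O_K$ is semisimple, and its simple objects have nonzero, simple, pairwise non-isomorphic localisations. So the functor permutes the simple objects. Passing to a Veronese subalgebra, the same for both signs, and rescaling $m$, we may assume that it fixes them all.

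The connection on $e\Delta(\mathrm{triv})_K[\delta^{-1}]$ is $d+z\,d\log g_0$, where $g_0=\prod_H\alpha_H^{e_Hm_{H,0}}$. Its twist is $d+(z-\varepsilon)\,d\log g_0+\omega$. These are isomorphic, so $\omega=d\log g$ for a unit $g$ of $\mathbb C[U]$. Thus $g^{-1}u$ commutes with $D(U)$, and we identify it with $\tau^\varepsilon$.

Finally, $*$ preserves Bernstein degree and negates weight. This gives (3.1). ∎

From now on we use only the order filtration. We extend it to $K$-coefficients by setting $\operatorname{ord}h=\deg_z h$ for $h\in K$.

**Lemma 3.3.** *For every $n\in\mathbb Z$, we have $KB_{-n}B_n=A_K$, and $J_{-n}J_n$ contains a power of $z$.*

*Proof.* The $A_K$-bimodule $C=A_K+KB_{-n}B_n\subset A_K[\delta^{-1}]$ is finitely generated on the right. So a power of $\delta$ annihilates $C/A_K$ on the left. As $A_K$ is simple, $C=A_K$. Then $KB_{-n}B_n$ is a nonzero ideal, and equals $A_K$.

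It follows that $J_{-n}J_n[z^{-1}]$ is a homogeneous Poisson ideal of $\operatorname{gr}A_K=Z[z^{-1}]$. It is invertible by (T3). If it were proper, it would define a Poisson divisor in the Calogero–Moser space. This is impossible, because that space is normal with symplectic smooth locus. ∎

Fix $\chi$ and put $M=e\Delta(\chi)$. Choose an isomorphism $B_1\otimes_AM_K\cong M_K$. It defines an invertible action of $\tau$ on $M_K[\delta^{-1}]$. By Lemma 3.3, multiplication gives isomorphisms
$$B_n\otimes_AM_K\cong M_K\qquad(n\in\mathbb Z).\tag{3.2}$$
Comparing eigenvalues of $\mathrm{eu}$ shows that a homogeneous $b\in B_n$ changes the level by $\operatorname{wt}b-nc_\chi$.

Let $E$ be the lowest nonzero level of $(\mathbb C[V]\otimes\chi)^W$. There are a finite set $\Sigma\subset\mathbb C$ and an integer $k_0$ such that the following hold for all $\chi$ and all $w\notin\Sigma$.

* **(a)** $\mathbf H_{(w)}e\mathbf H_{(w)}=\mathbf H_{(w)}$ and $(B_{-1}B_1)_{(w)}=(B_1B_{-1})_{(w)}=A_{(w)}$.
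* **(b)** $B_{\pm1}M_{(w)}=M_{(w\pm1)}$.
* **(c)** $M_{(w)}=R_{(w)}\cdot F_{k_0}A\cdot E$.
* **(d)** The canonical map from $\Delta(\chi)_{(w)}$ to the costandard module $\nabla(\chi)_{(w)}$ is bijective in the level of $E$.

Indeed, each statement compares finitely generated modules that agree over $K$.

Enlarge $\Sigma$ so that it contains a preimage, under $w\mapsto e^{-2\pi iw}$, of every zero of every $s_\chi$. Choose $\rho>0$ with $\Sigma\subset\{|\operatorname{Re}w|<\rho\}$.

Suppose that $w$ and $w+n$ both lie in $\{\operatorname{Re}\ge\rho\}$, or both in $\{\operatorname{Re}\le-\rho\}$. By (a), the localisations of $B_n$ and $B_{-n}$ are inverse Morita bimodules. Thus $B_n\otimes_A-$ is an equivalence $e\mathcal O_w\to e\mathcal O_{w+n}$. By (b), it preserves the labels of standard modules, and hence those of their simple heads.

## 4. The slope is strictly monotone

Let $\operatorname{Re}w\ge\rho$ and $0\neq N\in e\mathcal O_w$. Put $N_n=B_n\otimes_AN$. Call a compatible filtration on $\bigoplus_{n\ge0}N_n$ *good* if it is bounded below on each $N_n$ and its associated graded $\mathcal G$ is finitely generated over $S$. An example is $F_pN_n=F_pB_n\cdot N$. Any two good filtrations differ by a bounded shift.

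Each $N_n$ is finite over $P\subset F_0A$. So there is a least integer $\operatorname{top}_n$ with $F_{\operatorname{top}_n}N_n=N_n$.

Let $f_1,\dots,f_r$ be generators of $J_1$ that are homogeneous for both weight and order. Then $\mathcal G$ is finite over $P[f_1,\dots,f_r]$. It follows that
$$\operatorname{top}_n=\alpha(N)\,n+O(1),\qquad \alpha(N):=\max\{\operatorname{ord}f_i: f_i\text{ is not nilpotent on }\mathcal G\}.$$
We call $\alpha(N)$ the *slope* of $N$. It does not depend on the good filtration.

Truncating a good filtration shows that $\alpha(N_j)=\alpha(N)$. Using induced filtrations shows that $\alpha(N)$ is the largest slope of a composition factor of $N$.

**Proposition 4.1.** *If $L_w(\psi)$ occurs in $\Delta_w(\chi)$ and $\psi\ne\chi$, then $\alpha(e\Delta_w(\psi))<\alpha(e\Delta_w(\chi))$.*

*Proof.* Put $\alpha=\alpha(e\Delta_w(\chi))$. We will prove that $\alpha(eL_w(\psi))<\alpha$. Applied to all standard modules, this shows that each has the same slope as its head, and the proposition follows.

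Give $\bigoplus_n M_{w+n}$ the good filtration $F_pB_n\cdot M_w$, and grade it by level. Let $\Pi$ be the polynomial ring over $P$ on those $f_i$ that have order $\alpha$. For $k\in\mathbb Z$, consider the layer
$$\mathcal G^k=\bigoplus_n\operatorname{gr}_{\alpha n+k}M_{w+n}.$$
It vanishes for $k\gg0$. It is finite over $\Pi$: the $f_i$ of order greater than $\alpha$ are nilpotent, and so those of order less than $\alpha$ also occur with bounded exponents.

For a finite $\Pi$-module $C$, graded by $n$ and by level, the following are equivalent.

1. $C/P_+C$ lies in a bounded range of levels.
2. Every variable $f_i$ of $\Pi$ that changes the level vanishes on $\operatorname{Supp}C\cap V(P_+)$.
3. $\operatorname{Tor}^P_\bullet(C,\mathbb C)$ lies in a bounded range of levels.

Indeed, 1 forces those variables to act nilpotently on $C/P_+C$, which is 2. The Tor modules are finite over $\Pi/P_+\Pi$ and supported on $\operatorname{Supp}C\cap V(P_+)$, so 2 implies 3. Clearly 3 implies 1. Note that condition 2 passes to subquotients.

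We claim that $\operatorname{Tor}^P_\bullet(F_{\alpha n+k}M_{w+n},\mathbb C)$ lies in a range of levels independent of $n$, for each fixed $k$. For $k\gg0$ this holds because $M_{w+n}$ is free over $P$, with generators in fixed levels. If it holds for $k$, then $\mathcal G^k$ satisfies 1 and hence 3. The long exact sequence of Tor then gives the claim for $k-1$. This proves the claim, and shows that every $\mathcal G^k$ satisfies 2.

The module $\bigoplus_neL_{w+n}(\psi)$ is a subquotient of $\bigoplus_nM_{w+n}$. Give it the induced good filtration. Its $k$-th layer is a subquotient of $\mathcal G^k$, so it is generated over $P$ in a bounded range of levels.

However, $eL_{w+n}(\psi)$ lies in levels at least $(w+n)(c_\psi-c_\chi)$, and this tends to infinity by (C1). So for each fixed $k$ we have $\operatorname{gr}_{\alpha n+k}eL_{w+n}(\psi)=0$ when $n\gg0$. The slope of $eL_w(\psi)$ is therefore different from $\alpha$, and hence smaller. ∎

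## 5. The slope and matrices on the lowest level

Fix $\chi$. For $n\in\mathbb Z$, let $B_n^\chi$ be the part of $B_n$ of weight $nc_\chi$. Its elements act semilinearly on $K\otimes E$. Write $[b]\in K\otimes\operatorname{End}E$ for the matrix of $b$ in a fixed basis of $E$, and $\deg[b]$ for the largest degree in $z$ of an entry. Then
$$[bb'](z)=[b](z)\,[b'](z-n)\qquad(b\in B_n^\chi).$$
For $b\in A_K$ of weight zero we have $\deg[b]\le\operatorname{ord}b$, because Dunkl operators are linear in $z$.

The entries of the matrices $[b]$, for $b\in B_n^\chi$, generate a nonzero fractional ideal of $R$. Let $\ell_n\in K^\times$ be a generator. Letting $b$ range over the elements of $B_n^\chi$ with $[b]\ne0$, put
$$\mu_n=\min\operatorname{ord}b,\qquad \nu_n=\sup\,(\deg[b]-\operatorname{ord}b).$$
All bounds $O(1)$ below are independent of $n$.

Since $M_K$ is absolutely simple, the density theorem gives $0\ne g\in R$ and elements of $A$ of weight zero that act on $E$ as $g$ times the matrix units. Put $\gamma_n=g(z)g(z-n)$. Multiplying by these elements on both sides and summing, we obtain:

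**(†)** If $h$ is an entry of $[b]$, with $b\in B_n^\chi$, then $\gamma_nh\cdot\mathrm{Id}=[b']$ for some $b'\in B_n^\chi$ with $\operatorname{ord}b'\le\operatorname{ord}b+O(1)$.

**Lemma 5.1.** $\mu_{-n}=\mu_n+n(c_\chi+\kappa)$.

*Proof.* The formula $(b\otimes v,v')\mapsto\langle v,b^*v'\rangle$ defines a biadditive pairing on $(B_n\otimes_AM_K)\times M_K$. If $[b]=0$, then $b\otimes E=0$ by (3.2). Hence $\langle E,b^*E\rangle=0$, and $[b^*]=0$ by (C4). The converse is symmetric. Now apply (3.1). ∎

**Lemma 5.2.** *The $\nu_n$ are finite, and $\nu_n+\nu_{-n}=O(1)$.*

*Proof.* Let $b\in B_n^\chi$ and $b'\in B_{-n}^\chi$ have nonzero scalar matrices. Since $b'b\in A_K$,
$$\deg[b]+\deg[b']=\deg[b'b]\le\operatorname{ord}b+\operatorname{ord}b'.$$
By (†), this gives finiteness and the upper bound.

For the lower bound, use Lemma 3.3 to write $z^k=\sum_i h_i'h_i$. Here $h_i\in J_n$ and $h'_i\in J_{-n}$ are homogeneous, with opposite weights and with orders summing to $k$. Lift them to homogeneous elements $b_i$ and $b_i'$.

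Lift the product $h_i'h_i$ to $b_i'b_i$ if $\operatorname{wt}b_i\le nc_\chi$, and to $b_ib_i'$ otherwise. The sum of these lifts is $z^k$ plus an element of $A_K$ of smaller order. Its matrix therefore has degree $k$.

A term with $\operatorname{wt}b_i\ne nc_\chi$ kills $E$, since its right-hand factor lowers the level. Each remaining term has a matrix of degree at most $k+\nu_n+\nu_{-n}$. Hence $\nu_n+\nu_{-n}\ge0$. ∎

**Lemma 5.3.** *We have $\mu_n=\deg\ell_n-\nu_n+O(1)$. There are elements $b_n\in B_n^\chi$ of order $\mu_n+O(1)$, and nonzero polynomials $p_n$ of bounded degree, such that $[b_n]=p_n\ell_n\cdot\mathrm{Id}$.*

*Proof.* The definitions give $\mu_n\ge\deg\ell_n-\nu_n$.

Fix the sign of $n$, and give $\mathcal U_n=\{[b]:b\in B_n^\chi\}$ the quotient filtration. Elements that lower the level kill $E$. Hence $\operatorname{gr}\bigoplus_n\mathcal U_n$ is a quotient of $S/I$, where $I$ is generated by the homogeneous elements of the $J_n$ whose weight is not $nc_\chi$.

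This algebra is Noetherian, so a fixed power of $z$ kills its $z$-power torsion. By (T4), the torsion in $\operatorname{gr}\mathcal U_n$ has dimension at most some integer $k$ independent of $n$.

By (†), the matrix $\Theta=\gamma_n\ell_n\cdot\mathrm{Id}$ lies in $\mathcal U_n$. Apply (†) also to an element attaining $\nu_n$. We obtain $0\ne p\in R$ such that
$$\operatorname{ord}(p\Theta)\le\deg p+d,\qquad\text{where } d=\deg\ell_n-\nu_n+O(1).$$

Let $f\in R$ have degree at most $k$. If $\operatorname{ord}(f\Theta)>d+k$, this inequality shows that $z^{\deg p}$ kills the symbol of $f\Theta$. So the image of the $(k+1)$-dimensional space $\{f\Theta:\deg f\le k\}$ in $\mathcal U_n/F_{d+k}\mathcal U_n$ has dimension at most $k$.

Thus $\operatorname{ord}(f\Theta)\le d+k$ for some nonzero $f$ of degree at most $k$. Taking $p_n=f\gamma_n$ proves both assertions. ∎

**Proposition 5.4.** *For $\operatorname{Re}w\ge\rho$ and $n\geq0$, we have $\mu_n=\alpha(e\Delta_w(\chi))\,n+O(1)$.*

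*Proof.* Use the good filtration $F_pB_n\cdot M_w$. By (c),
$$M_{w+n}=F_{\operatorname{top}_n+k_0}B_n\cdot E.$$
Looking at the lowest level gives $\mu_n\le\operatorname{top}_n+k_0$.

Conversely, let $k$ bound the degrees of the $p_n$. For each $n$ there is $j\in\{0,\dots,k\}$ with $p_n(w+j+n)\neq0$. By (b) and (c), $\ell_n$ is a unit at $w+j+n$. So $b_n$ maps $E\subset M_{w+j}$ onto $E\subset M_{w+j+n}$.

By (c) again, $\operatorname{top}_n(M_{w+j})\le\mu_n+O(1)$. The finitely many modules $M_{w+j}$ have the same slope as $M_w$, which gives the reverse inequality. ∎

## 6. Schur elements

The next lemma is in the spirit of Losev's realisation of Ringel duality by Harish-Chandra bimodules [Lo1]. We give a direct proof, which needs no genericity assumption on $m$.

**Lemma 6.1.** *Suppose that one of $w$ and $w'=w+n$ has real part at least $\rho$, and the other has real part at most $-\rho$. For $N\in e\mathcal O_w$, the module $B_n\otimes_AN$ has no nonzero $\delta$-torsion quotient.*

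*Proof.* The two cases are symmetric, so assume $n>0$.

*Step 1: for every $k\geq1$, the left $A_{(w')}$-module $R_{(w')}B_k$ has $r$ homogeneous generators.*

Lift the generators $f_i$ of $J_1$ to homogeneous elements $u_i\in B_1$. Every monomial of degree $rk$ in $f_1,\dots,f_r$ is divisible by some $f_i^k$. Therefore
$$B_{rk}=\sum_iB_{(r-1)k}\,u_i^k.$$
Multiply on the left by $R_{(w')}B_{-(r-1)k}$ and use (a). This gives $R_{(w')}B_k=\sum_iA_{(w')}u_i^k$.

*Step 2: a family of torsion modules of bounded size.*

Suppose there is a nonzero map $B_n\otimes_AN\to L$, with $L$ simple and $\delta$-torsion. By adjunction, we may replace $N$ by a simple module that embeds in $\operatorname{Hom}_A(B_n,L)$. This Hom module is $\delta$-torsion, because $B_n$ is finitely generated on the left and $\operatorname{ad}\delta$ is locally nilpotent. So $N$ is $\delta$-torsion.

For $j\geq0$, put $N^j=B_{-j}\otimes_AN$. This is a simple module at $w-j$, and $B_{n+j}\otimes_AN^j\cong B_n\otimes_AN$. Thus $N^j$ embeds in $\operatorname{Hom}_A(B_{n+j},L)$. By Step 1, it embeds as a graded vector space in a sum of $r$ shifts of $L$.

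*Step 3: a contradiction.*

Local nilpotence of $\operatorname{ad}f$, for $f\in P$, shows that tensoring with any $B_k$ cannot enlarge the support over $P$. Hence
$$\operatorname{Supp}L\subset\operatorname{Supp}N=\operatorname{Supp}N^j.$$
Let $d=\dim\operatorname{Supp}N$. Compare the coefficients of the poles of order $d$ at $1$ in the Hilbert series. Step 2 shows that the lengths of $N^j$ at the generic points of the $d$-dimensional components of $\operatorname{Supp}N$ are bounded by an integer $k$ independent of $j$.

So $\delta^kN^j$ has support of dimension less than $d$. The elements of $N^j$ whose support has dimension less than $d$ form a proper $A$-submodule, which must be zero. Therefore $\delta^kN^j=0$ for all $j$.

Since $A_K$ is simple, $A\delta^kA$ contains a nonzero polynomial in $z$. This polynomial would vanish at every $w-j$, which is impossible. ∎

Now let $\operatorname{Re}w_-\le-\rho$ and $w_+=w_-+n$, with $\operatorname{Re}w_+\ge\rho$. Use $\tau^n$ to identify $\mathbb C[[z-w_-]]$ with $\mathbb C[[z-w_+]]$. Call this ring $\mathbb O$ and its fraction field $\mathbb F$. The identification respects $q=e^{-2\pi iz}$.

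Let $\Delta_\pm\subset\nabla_\pm$ be the standard and costandard modules of $\chi$ over $\mathbb O$ at $w_\pm$. They are the smallest and the largest $\mathbf H$-lattices in $\mathbb F\Delta_\pm$ whose level zero part is $\mathbb O\otimes\chi$. Put
$$Q_\pm=\mathrm{KZ}(\Delta_\pm),\qquad Q'_\pm=\mathrm{KZ}(\nabla_\pm).$$
The operator $\tau^n$ identifies the connections $(\mathbb F\Delta_-)[\delta^{-1}]$ and $(\mathbb F\Delta_+)[\delta^{-1}]$. So all four are lattices in the same space $\mathbb FV^\chi$.

**Lemma 6.2.** *There is $v\in\mathbb F^\times$ such that $Q_-=vQ'_+$ and $Q_+=s_\chi v^{-1}Q'_-$.*

*Proof.* We filter the Hecke algebra as in [CGG, §4]. For $\Gamma\subset\operatorname{Irr}W$, let $\mathcal H^\Gamma$ be the set of elements of $\mathcal H_{\mathbb O}$ that kill every $V^\psi$ with $\psi\notin\Gamma$. Order $\operatorname{Irr}W$ totally so that $c$ is weakly increasing. Put $\Gamma_+=\{\psi\le\chi\}$ and $\Gamma_-=\{\psi\ge\chi\}$.

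We claim that the image of $\mathcal H^{\Gamma_\pm}$ in $\operatorname{End}(\mathbb FV^\chi)$ is $\operatorname{Hom}_{\mathbb O}(Q'_\pm,Q_\pm)$.

By (C1), the projective $\mathcal P$ at $w_\pm$ has a submodule $\mathcal P'$ filtered by the $\Delta(\psi)$ with $\psi\in\Gamma_\pm$, such that $\mathcal P/\mathcal P'$ is filtered by the other standard modules. There is also a surjection $\mathcal P'\to\Delta_\pm\otimes C$, where $C$ is a free $\mathbb O$-module and the kernel is filtered by standard modules other than $\Delta_\pm$.

By projectivity, $\mathcal H^{\Gamma_\pm}=\operatorname{Hom}(\mathcal P,\mathcal P')$ surjects onto $Q_\pm\otimes C$. The orthogonality of standard and costandard modules gives
$$Q'_\pm=\operatorname{Hom}(\mathcal P,\nabla_\pm)=\operatorname{Hom}(\mathcal P',\nabla_\pm)=C^*.$$
Under these identifications, the action on $Q'_\pm$ is contraction. This proves the claim.

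The orthogonal complement of $\mathcal H^\Gamma$ for the symmetrising form is $\mathcal H^{\operatorname{Irr}W\setminus\Gamma}$. So the two images in the claim are dual lattices for the pairing $\operatorname{tr}(xy)/s_\chi$. That is,
$$\operatorname{Hom}_{\mathbb O}(Q'_-,Q_-)=\operatorname{Hom}_{\mathbb O}(s_\chi^{-1}Q_+,Q'_+).$$
Applying both sides to a nonzero vector gives $Q_-=vQ'_+$ for some $v\in\mathbb F^\times$. It follows that $Q'_-=vs_\chi^{-1}Q_+$. ∎

Write $\operatorname{val}_w$ for the order of vanishing at $z=w$.

**Lemma 6.3.** $\operatorname{val}_{w_+}\ell_n+\operatorname{val}_{w_-}\ell_{-n}=\operatorname{val}_{w_-}s_\chi(e^{-2\pi iz})$.

*Proof.* Consider the lattice $\Lambda=\mathbf HB_ne\Delta_-\subset\mathbb F\Delta_+$. Its level zero part is $u\mathbb O\otimes\chi$ for some $u\in\mathbb F^\times$, so
$$u\Delta_+\subset\Lambda\subset u\nabla_+.$$
By (d), the lowest level of $e\Lambda$ is $u\mathbb O\otimes E$. By (c), it is spanned by the columns of the matrices $[b]$ with $b\in B_n^\chi$. Hence $\ell_n\mathbb O=u\mathbb O$.

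By Proposition 3.2, $\Lambda[\delta^{-1}]=\tau^n\Delta_-[\delta^{-1}]$. Therefore $\mathrm{KZ}(\Lambda)=Q_-=vQ'_+$. In particular $v\in u\mathbb O$, and $\mathrm{KZ}$ kills the image of $\Lambda$ in $u\nabla_+/v\nabla_+$.

If this image were nonzero, $\Lambda$ would have a simple $\delta$-torsion quotient. By (a), so would $B_n\otimes_AM_{w_-}$, contradicting Lemma 6.1. Thus $\Lambda\subset v\nabla_+$, and $\ell_n\mathbb O=u\mathbb O=v\mathbb O$.

Exchanging the signs gives $\ell_{-n}\mathbb O=s_\chi v^{-1}\mathbb O$. Multiplying the two equalities proves the lemma. ∎

**Proposition 6.4.** *For $n\ge0$,*
$$\deg\ell_n+\deg\ell_{-n}=n(\deg s_\chi-\operatorname{val}s_\chi)+O(1).$$

*Proof.* The left side equals
$$\sum_{w\in\mathbb C}\big(\operatorname{val}_{w+n}\ell_n+\operatorname{val}_w\ell_{-n}\big).$$
By (b) and (c), a summand vanishes unless $\{w,w+1,\dots,w+n\}$ meets $\Sigma$.

At a point of $\Sigma$, the lattices compared in (b) and (c) contain each other up to a fixed power of the uniformiser. Each point of $\Sigma$ is passed at most once on the way from $w$ to $w+n$, or back. So the summands are bounded uniformly in $w$ and $n$.

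Only the finitely many cosets of $\mathbb Z$ that meet $\Sigma$ contribute. In each of them, Lemma 6.3 applies to $n+O(1)$ summands, and only $O(1)$ other summands can be nonzero. The sum is therefore $n$ times the number of zeros of $s_\chi$ in $\mathbb C^\times$, counted with multiplicity, plus $O(1)$. ∎

## 7. Proofs of the theorems

Lemmas 5.2 and 5.3 and Proposition 6.4 give
$$\mu_n+\mu_{-n}=n(\deg s_\chi-\operatorname{val}s_\chi)+O(1).$$
Combine this with Lemma 5.1 and Proposition 5.4. For $\operatorname{Re}w\ge\rho$, we obtain
$$\alpha(e\Delta_w(\chi))=\tfrac12\big(\deg s_\chi-\operatorname{val}s_\chi-c_\chi-\kappa\big)=a_\chi+\tfrac12\big(\deg s_\chi+\operatorname{val}s_\chi-c_\chi-\kappa\big).$$
By (C3), the last term is independent of $\chi$. Proposition 4.1 now gives the inequality in Theorem B.

Given $\eta\in\mathbb C^\times$, choose $w$ with $e^{-2\pi iw}=\eta$ and $\operatorname{Re}w\ge\rho$. By (C2), the simple $\mathcal H_\eta$-modules are the modules $D^\psi=\mathrm{KZ}(L_w(\psi))$ for which $L_w(\psi)$ has full support, and
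$$[V^\chi:D^\psi]=[\Delta_w(\chi):L_w(\psi)].$$
This number is $1$ when $\chi=\psi$. When $\chi\neq\psi$, it vanishes unless $a_\chi>a_\psi$. Hence $D^\psi\mapsto\psi$ defines a canonical basic set. This proves Theorem A and the remaining assertion of Theorem B. ∎
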